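\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}
\newcommand{\claimproof}[1]{\smallskip\noindent{\it Proof of Claim #1.}}
\newcommand{\claimend}{\hfill$\bigtriangledown$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[The focusing mKdV and NLS equations]{The focusing mKdV and NLS equations with Cauchy data on the time axis: Global solutions and a sharp Tychonoff theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

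\begin{abstract}
We study the focusing modified Korteweg--de Vries (mKdV) and nonlinear Schr\"odinger (NLS) equations as evolution equations in the space variable. We prove that Cauchy data of any size on the line $x=0$ generate a solution for all $x\in\R$, provided that their Gevrey order is below the order of the equation. The solution grows at most polynomially, and at the critical Gevrey order global existence fails. For mKdV this settles a conjecture of Damour and Smilga. As an application, we find the exact growth exponent at which uniqueness is lost in the usual initial value problem. Smooth solutions whose mass in $[-X,X]$ is $O(X^3)$ for NLS, or $O(X^2)$ for mKdV, are determined by their initial data. For every larger exponent there are nonzero smooth solutions with compact support in time.
\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 35Q53, 35Q55, 35A02, 37K15.}

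\noindent{\small{\sc Keywords}: Lateral Cauchy problem, Gevrey class, global relation, uniqueness class.}

\section{Introduction}

A probe at a fixed position records a wave as a function of time. To recover the wave from such a record, one has to solve a Cauchy problem in which $x$ is the evolution variable. For dispersive and parabolic equations this problem is ill-posed in Sobolev spaces, but for linear equations it can be solved for all $x$ in suitable Gevrey classes. Tychonoff \cite{T1935} used this fact to construct nonzero solutions of the heat equation with zero initial data.

For nonlinear equations, arguments of Cauchy--Kowalevski type give solutions for small $|x|$, or on a fixed interval for small data; see \cite{LRR2025} for a general theorem of the second kind. In general no more is true. For example, $e^{it}/\sinh(x+1)$, which is one of the solutions of the defocusing NLS equation found in \cite{L2014}, has entire boundary values at $x=0$ and a pole at $x=-1$.

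This paper concerns the focusing NLS and mKdV equations
\begin{align}
iu_t+u_{xx}+2|u|^2u&=0, \label{nls}\\
u_t+u_{xxx}+6|u|^2u_x&=0. \label{mkdv}
\end{align}
We write $m$ for the order of the equation, so that $m=2$ for \eqref{nls} and $m=3$ for \eqref{mkdv}, and we prescribe
\begin{equation}\label{data}
\partial_x^ju(0,t)=g_j(t),\qquad j=0,\dots,m-1.
\end{equation}
Damour and Smilga \cite{DS2022} (see also \cite{Sm2022}) proposed the $x$-evolution of the real equation \eqref{mkdv} as a field theory with `benign ghosts', that is, a system with indefinite kinetic energy which nevertheless does not blow up. They expected a local existence theorem in Gevrey classes, and they conjectured that sufficiently smooth data define solutions for all $x$. Their evidence consisted of scaling arguments and numerical experiments.

Theorem \ref{mainth} below proves this conjecture and its analog for NLS. It applies to all data of Gevrey order $\sigma<m$, with no condition of smallness, decay, or periodicity, and it gives a formula for the solution. The restriction on the order is sharp (see Proposition \ref{sharpprop}). The theorem also shows that the solution grows at most polynomially in $x$. This is a nonlinear effect: a polynomially bounded solution of the linear Schr\"odinger or Airy equation cannot have nonzero boundary values of compact support.

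The growth estimate allows us to answer Tychonoff's question for \eqref{nls} and \eqref{mkdv}: how fast may a solution grow before its initial data cease to determine it? Theorem \ref{tychth} states that uniqueness holds among smooth solutions satisfying
\begin{equation}\label{class}
\sup_{0\le t\le T}\int_{-X}^X|u(x,t)|^2dx=O(X^\beta),\qquad X\to\infty,
\end{equation}
if and only if $\beta\le3$ for NLS, and if and only if $\beta\le 2$ for mKdV. The closest earlier results known to us are the following. Chapouto, Killip, and Vi\c{s}an \cite{CKV2024} proved uniqueness of bounded solutions of KdV. Kappeler, Perry, Shubin, and Topalov \cite{KPST2008} proved existence and uniqueness for the defocusing mKdV in classes of functions which grow more slowly than $|x|^{1/2}$, with conditions on their derivatives. Flows for NLS without decay assumptions are constructed in \cite{KWXZ2026}. In the opposite direction, Cohen and Kappeler \cite{CK1989} found a nonzero smooth solution of KdV with zero initial data in a region of the form $0<t<H(x)$. We know of no earlier smooth example of nonuniqueness on the whole plane for \eqref{nls} or \eqref{mkdv}.

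Our starting point is an idea of Lenells \cite{L2014}, which belongs to the unified method of Fokas \cite{F1997}. For $t$-periodic boundary values of the defocusing NLS, he computes a quotient $Q^b$ from the $t$-part of the Lax pair alone. The global relation identifies $Q^b$ with the quotient $b/a$ of the spectral functions of the $x$-part, and the solution is then built from $Q^b$. We keep only the expansion of $Q^b$ at $k=\infty$, which makes sense without periodicity, and show that its Borel transform is entire. We then recover $u$ from this transform by a Gelfand--Levitan equation on $[0,x]$, which in the focusing case is always solvable. Integral equations of this type are classical \cite{AKNS1974,Sa1990}, and the Borel transform plays the role of Simon's $A$-function \cite{Si1999}. The time evolution of Weyl functions, and the unique determination of a solution by its boundary values, have been studied by Sakhnovich \cite{Sa1990,Sa2015}. For Theorem \ref{tychth} we use the global relation on a long finite interval, cf.\ \cite{FI2004}.

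\section{Main results}

Throughout, `the equation' means \eqref{nls} if $m=2$ and \eqref{mkdv} if $m=3$, and smooth means $C^\infty$. We let $\Omega\subset\R$ be an open interval.

\begin{definition}
For $\sigma\ge1$, $A>0$, and a compact interval $J\subset\Omega$, let
$$|g|_{\sigma,A,J}=\sup_{l\ge0}\,\sup_{t\in J}\frac{|g^{(l)}(t)|}{A^l\,l!^\sigma}.$$
A smooth function $g$ belongs to the {\it Gevrey class} $G^\sigma(\Omega)$ if for each $J$ this quantity is finite for some $A$. It belongs to the {\it small Gevrey class} $\gamma^\sigma(\Omega)$ if the quantity is finite for all $J$ and all $A$.
\end{definition}

These seminorms make $\gamma^m(\Omega)$ a Fr\'echet space, and $G^\sigma\subset\gamma^m\subset G^m$ for $\sigma<m$. For $\sigma>1$ the class $G^\sigma$ contains cutoff functions.

The equation is the compatibility condition of the Lax pair
\begin{equation}\label{lax}
\Psi_x=(-ik\sigma_3+U)\Psi,\qquad \Psi_t=\T\Psi,\qquad \T=-i2^{m-1}k^m\sigma_3+V,
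\end{equation}
where $\sigma_3=\operatorname{diag}(1,-1)$, $U=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}$, and
$$V=\begin{cases}2kU+i\sigma_3(U_x-U^2),&m=2,\\
4k^2U+2ik\sigma_3(U_x-U^2)+[U_x,U]-U_{xx}+2U^3,&m=3.\end{cases}$$
The coefficients of $\T$, as a polynomial in $k$, are traceless and skew-Hermitian. Given smooth data $g=(g_0,\dots,g_{m-1})$, let $V^b(t,k)$ be the matrix obtained from $V$ by replacing $\partial_x^ju$ with $g_j$. The Riccati equation of the $t$-part,
\begin{equation}\label{tric}
Q_t=-i(2k)^mQ+V^b_{12}+2V^b_{11}Q-V^b_{21}Q^2,
\end{equation}
has a unique formal solution $Q^b(t,k)=\sum_{n\ge1}Q_n(t)k^{-n}$. Indeed, with $Q_n=0$ for $n\le0$, it reads
\begin{equation}\label{rec}
i2^mQ_n=-Q_{n-m}'+\big[V^b_{12}+2V^b_{11}Q^b-V^b_{21}(Q^b)^2\big]_{m-n},
\end{equation}
where $[\,\cdot\,]_d$ denotes the coefficient of $k^d$. Since $V^b$ has degree less than $m$, the right-hand side only involves $Q_1,\dots,Q_{n-1}$. We define the Borel transform of $Q^b$ by
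\begin{equation}\label{fdef}
f(x,t)=2i\sum_{n\ge1}Q_n(t)\frac{(-2ix)^{n-1}}{(n-1)!}.
\end{equation}
For each $(x,t)$ we define a function $F\in L^2(0,1)$ and an operator $H$ on $L^2(0,1)$ by
$$F(s)=f(x(1-s),t),\qquad (Hh)(s)=x\int_0^{1-s}f(x(1-s-s'),t)\,h(s')\,ds'.$$

\begin{theorem}\label{mainth}
Let $g_0,\dots,g_{m-1}\in\gamma^m(\Omega)$.

$(a)$ The equation has exactly one smooth solution on $\R\times\Omega$ which satisfies \eqref{data}. The series \eqref{fdef} converges for all $x\in\C$, and the solution is given by
\begin{equation}\label{udef}
u(x,t)=f(x,t)-x\int_0^1F(s)\,\big(H^*(I+HH^*)^{-1}F\big)(s)\,ds.
\end{equation}

$(b)$ The maps $g\mapsto(\partial_x^ju(x,\cdot))_{j=0}^{m-1}$, $x\in\R$, form a one-parameter group of homeomorphisms of $\gamma^m(\Omega)^m$.

$(c)$ If the $g_j$ belong to $G^\sigma(\Omega)$ with $1\le\sigma<m$, then for each compact interval $J\subset\Omega$ there is a constant $C$ such that
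$$\sup_{|x|\le X}|u(x,t)|+\int_{-X}^X|u(x,t)|^2dx\le CX^{\frac{m+\sigma}{m-\sigma}},\qquad X\ge1,\quad t\in J.$$
\end{theorem}

We prove Theorem \ref{mainth} in Section \ref{sec3}. It provides one half of our second result.

\begin{theorem}[Sharp uniqueness class]\label{tychth}
Let $T>0$ and $\beta_m=\frac{m+1}{m-1}$.

$(a)$ If two smooth solutions on $\R\times[0,T]$ satisfy \eqref{class} with $\beta=\beta_m$ and agree at $t=0$, then they are equal.

$(b)$ For each $\beta>\beta_m$ there is a smooth solution $u\not\equiv0$ on $\R^2$, real-valued if $m=3$, which vanishes for $t\notin(0,T)$ and satisfies both \eqref{class} and $|u(x,t)|\le C(1+|x|)^\beta$.
\end{theorem}

We prove Theorem \ref{tychth} in Section \ref{sec4}.

\begin{remark}
By uniqueness, the solution in Theorem \ref{mainth} is periodic in $t$ if the data are, and for $m=3$ it is real if the data are. This covers the setting of \cite{DS2022}.
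\end{remark}

\begin{remark}
Theorem \ref{tychth}$(a)$ requires no bound on any derivative. It applies in particular to smooth solutions of NLS with $|u|\le C(1+|x|)$, and of mKdV with $|u|\le C(1+|x|)^{1/2}$. The sharpness assertion concerns the mass condition \eqref{class}. We do not claim that our pointwise bounds are optimal.
\end{remark}

\section{Proof of Theorem \ref{mainth}}\label{sec3}

\subsection{Preliminaries}
For a smooth function $u$, let $\Phi(x,t,k)$ be the matrix solution of the $x$-part of \eqref{lax} with $\Phi(0,t,k)=I$. Then $\det\Phi=1$. For $x\ge0$, the spectral functions of the interval $[0,x]$ are
$$a(x,t,k)=e^{ikx}\Phi_{11},\qquad b(x,t,k)=-e^{ikx}\Phi_{12}.$$
The Riccati equation of the $x$-part is
\begin{equation}\label{xric}
w_x=-2ikw+u+\bar uw^2.
\end{equation}
It has a unique formal solution $w[u]=\sum_{n\ge1}w_nk^{-n}$, given by
\begin{equation}\label{wrec}
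w_1=\frac u{2i},\qquad 2iw_{n+1}=-\partial_xw_n+\bar u\sum_{j=1}^{n-1}w_jw_{n-j}.
\end{equation}
This definition also applies when $u$ is a formal power series in $x$ whose coefficients are smooth functions of $t$.

\begin{lemma}\label{riclemma}
$(i)$ The series $w[u](0,t,k)$ determines the Taylor series of $u(\cdot,t)$ at $x=0$.

$(ii)$ If $u$ is a smooth or formal solution of the equation with boundary values $g$, then $w[u](0,t,k)=Q^b(t,k)$.

$(iii)$ Let $u$ be smooth. If $|u|\le\mu$ on $[0,x]$ and $\im k>\mu>0$, then $|b/a|\le\mu/\im k$ at $x$. Moreover, $w[u](0,t,k)$ is the asymptotic series of $(b/a)(1,t,k)$ as $k\to i\infty$.
\end{lemma}

\begin{proof}
By \eqref{wrec}, $w_n$ is a nonzero multiple of $\partial_x^{n-1}u$ plus a polynomial in lower derivatives of $u$ and $\bar u$. This gives $(i)$.

For $(ii)$, let $w=w[u]$ and $E=w_t-\T_{12}-2\T_{11}w+\T_{21}w^2$. The compatibility of \eqref{lax} gives $E_x=(-2ik+2\bar uw)E$. The series $E$ contains only finitely many positive powers of $k$, and comparing the highest powers on the two sides shows that $E=0$. At $x=0$ this is \eqref{tric}.

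For $(iii)$, note that $(b/a)(x)=z(0)$, where $z$ solves \eqref{xric} with $z(x)=0$. The modulus $|z|$ is strictly increasing at any point where it equals $\mu/\im k$. Hence $z$ exists on $[0,x]$ and stays below this value. Now let $x=1$ and $k=i\kappa$. The difference $d$ between $z$ and the $N$th partial sum of $w[u]$ satisfies $d'=(2\kappa+O(1))d+O(\kappa^{-N})$ and $d(1)=O(1)$. Thus $d(0)=O(\kappa^{-N})$.
\end{proof}

The next lemma is a standard unique continuation result, cf.\ \cite{SS1987}. We include a short proof based on an identity of Tr\`eves \cite{Tr1959}.

\begin{lemma}\label{uclemma}
Two smooth solutions on $[0,L)\times\Omega$, or on $(-L,0]\times\Omega$, with the same boundary values \eqref{data} are equal.
\end{lemma}

\begin{proof}
We may take $L$ finite. After a reflection in the second case, the difference $v$ satisfies
$$|v_t+c\,\partial_x^mv|\le C(|v|+|v_x|)$$
on compact subsets of $[0,L)\times\Omega$, for a constant $c$ with $|c|=1$. The equation and the data determine all derivatives at $x=0$, so $v$ remains smooth when extended by zero to $x<0$.

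Fix $(x_0,t_0)\in(0,L)\times\Omega$. Let $\chi\in C_c^\infty((-\infty,L)\times\Omega)$ equal $1$ near $[0,x_0]\times\{t_0\}$, and let $\varphi=\frac12(x-L)^2-\Lambda(t-t_0)^2$. We fix $\Lambda$ so large that $\varphi\le\varphi_0<\varphi(x_0,t_0)$ on $\{x\ge0\}\cap\operatorname{supp}\nabla\chi$, for some constant $\varphi_0$.

Let $D_1=\partial_x-\lambda\varphi_x$ and $D_2=\partial_t-\lambda\varphi_t$. Then $[D_1^*,D_1]=2\lambda$ and $[D_2^*,D_2]=-4\lambda\Lambda$, while $D_1,D_1^*$ commute with $D_2,D_2^*$. Hence, for $z\in C_c^\infty(\R^2)$,
\begin{multline*}
\|(D_2+cD_1^m)z\|^2-\|(D_2+cD_1^m)^*z\|^2\\
=\sum_{j=1}^m\binom mj^2j!\,(2\lambda)^j\|(D_1^*)^{m-j}z\|^2-4\lambda\Lambda\|z\|^2.
\end{multline*}
Since $\|D_1z\|^2=\|D_1^*z\|^2+2\lambda\|z\|^2$, the right-hand side is at least $\lambda(\|z\|^2+\|D_1z\|^2)$ for large $\lambda$. Taking $z=e^{\lambda\varphi}\chi v$ and absorbing the lower order terms, we obtain $\|e^{\lambda\varphi}\chi v\|\le Ce^{\lambda\varphi_0}$. Letting $\lambda\to\infty$ gives $v(x_0,t_0)=0$.
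\end{proof}

\subsection{Proof of $(a)$}
Uniqueness follows from Lemma \ref{uclemma}. We divide the proof of existence into four claims.

\claim{1} Suppose that $\sigma\ge1$ and $|g_j|_{\sigma,A,J}\le B$ for all $j$. There is a constant $C_B$, depending only on $B$, such that
\begin{equation}\label{Qest}
\sup_J|Q_n^{(l)}|\le l!\,(2AN^{\sigma-1})^l\big(C_B+4A^{1/m}N^{\sigma/m}\big)^n,\qquad N=n+l.
\end{equation}

\claimproof{1} Fix $N\ge1$ and define
$$\|h\|_d=\sum_{l=0}^d\frac{\sup_J|h^{(l)}|}{l!\,(2AN^{\sigma-1})^l},\qquad 0\le d\le N.$$
These norms are submultiplicative and increase with $d$. Since $l!\le N^l$ for $l\le N$, we have $\|g_j\|_N\le2B$, so the norms of the coefficients of $V^b$ are bounded in terms of $B$. Also, $\|h'\|_{d-1}\le2AN^\sigma\|h\|_d$.

Let $R\ge1$ and $n\le N$, and suppose that $\|Q_j\|_{N-j}\le R^j/j^2$ for $1\le j<n$. Since $\sum_{l=1}^{j-1}l^{-2}(j-l)^{-2}\le7j^{-2}$, the coefficient of $k^{-j}$ in $(Q^b)^2$ has norm at most $7R^j/j^2$. The coefficients of $Q^b$ and $(Q^b)^2$ which occur on the right of \eqref{rec} have indices $j$ with $\max(1,n-m)\le j\le n-1$, and for these $j^{-2}\le16n^{-2}$. Therefore, for some $C_B\ge1$,
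$$\|Q_n\|_{N-n}\le\Big(\frac{8AN^\sigma}{R^m}+\frac{C_B}{2R}\Big)\frac{R^n}{n^2}.$$
The factor in parentheses is at most $1$ if $R=C_B+4A^{1/m}N^{\sigma/m}$. By induction, $\|Q_n\|_{N-n}\le R^n$ for $n\le N$, which implies \eqref{Qest}.
\claimend

\claim{2} The function $f$ is entire in $x$, and for all $L,A>0$ and all $J$,
\begin{equation}\label{fest}
|\partial_t^lf(x,t)|\le CA^ll!^m,\qquad x\in\C,\quad|x|\le L,\quad t\in J,\quad l\ge0.
\end{equation}
The constant is uniform for $g$ in bounded subsets of $\gamma^m(\Omega)^m$. The function $u$ defined by \eqref{udef} is smooth on $\R\times\Omega$ and real analytic in $x$.

\claimproof{2} We apply \eqref{Qest} with $\sigma=m$. The inequalities $N^j\le e^Nj!$ and $(1+c/N)^n\le e^c$ give
\begin{equation}\label{Qest2}
\sup_J|Q_n^{(l)}|\le C_{A,B}\,(2e^mA)^l\,l!^m\,(4e^mA^{1/m})^n\,n!.
\end{equation}
Since $A$ may be taken arbitrarily small, \eqref{fest} follows by summation.

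Let $H^\sharp$ be defined like $H$, with $f$ replaced by $f^\sharp(x,t)=\overline{f(\bar x,t)}$. Then $F$, $H$, and $H^\sharp$ are entire in $x$ and smooth in $t$. For real $x$ we have $H^\sharp=H^*$, and hence
$$\|(I+HH^\sharp)^{-1}\|\le1.$$
This is where the focusing sign enters. For $t\in J$, the inverse therefore exists, with norm at most $2$, in a complex neighborhood of any bounded real interval. Thus \eqref{udef}, with $H^\sharp$ in place of $H^*$, is holomorphic in $x$ and smooth in $t$ there.
\claimend

We now fix $t$ and omit it from the notation. For $x>0$, define the operator $K$ on $L^2(0,x)$ by $(Kh)(y)=\int_0^yf(y-z)h(z)dz$. Let $p(x,\cdot)$ and $q(x,\cdot)$ solve
\begin{equation}\label{pq}
p+Kq=f,\qquad q-K^*p=0.
\end{equation}
This system is uniquely solvable, because its matrix is the identity plus a skew-adjoint operator. After rescaling $(0,1)$ to $(0,x)$, the operator $H$ becomes $K$ followed by the reflection $y\mapsto x-y$. Hence $H^*(I+HH^*)^{-1}F$ becomes $q$, and \eqref{udef} says that $u(x)=p(x,x)$. The rescaled solution depends smoothly on $x$ in $L^2(0,1)$, and the integral equations then show that $p$ and $q$ are smooth for $0\le y\le x$.

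\claim{3} The function $u$ satisfies the formal global relation $w[u](0,t,k)=Q^b(t,k)$. Moreover,
\begin{equation}\label{mass}
\int_0^x|u|^2dy=\|p\|^2+\|q\|^2,\qquad x>0.
\end{equation}

\claimproof{3} Let $(\RR h)(y)=\overline{h(x-y)}$. Then $\RR K\RR=K^*$, so \eqref{pq} implies
\begin{equation}\label{Rpq}
\RR p+K^*\RR q=\RR f,\qquad \RR q-K\RR p=0.
\end{equation}
Differentiating \eqref{pq} with respect to $x$ gives $p_x+Kq_x=0$ and $q_x-K^*p_x=u\,\RR f$. By \eqref{Rpq} and unique solvability,
\begin{equation}\label{pqx}
p_x=-u\,\RR q,\qquad q_x=u\,\RR p.
\end{equation}
In particular $q_x(x,0)=|u(x)|^2$. Since $q(x,0)=\langle p,f\rangle=\|p\|^2+\|q\|^2$, this proves \eqref{mass}.

Next, we show that
\begin{equation}\label{abrep}
a=1-\int_0^xq(x,y)e^{2iky}dy,\qquad b=-\int_0^xp(x,y)e^{2iky}dy.
\end{equation}
By \eqref{pqx} and the identities $p(x,x)=u$ and $q(x,x)=0$, the right-hand sides satisfy
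$$a_x=ue^{2ikx}\,\overline{b(\bar k)},\qquad b_x=-ue^{2ikx}\,\overline{a(\bar k)},$$
and they tend to $1$ and $0$ as $x\to0$. These equations say that
$$e^{-ikx\sigma_3}\begin{pmatrix}a(k)&-b(k)\\ \overline{b(\bar k)}&\overline{a(\bar k)}\end{pmatrix}$$
solves the $x$-part. This matrix therefore equals $\Phi$, and \eqref{abrep} follows.

Let $x=1$ and $k=i\kappa$, where $\kappa\to\infty$. Multiplying $p+Kq=f$ by $e^{2iky}$ and integrating over $[0,1]$, we find
$$b=-a\int_0^1f(y)e^{2iky}dy+O(e^{-2\kappa}),\qquad a\to1.$$
By \eqref{fdef} and Watson's lemma, $b/a$ has the asymptotic series $Q^b$. Lemma \ref{riclemma}$(iii)$ completes the proof.
\claimend

\claim{4} The function $u$ satisfies the equation and the conditions \eqref{data}.

\claimproof{4} Solving the equation for $\partial_x^mu$, we obtain recursively a formal solution $\hat u=\sum_j\hat u_j(t)x^j$ with boundary values $g$. By Lemma \ref{riclemma}$(ii)$ and Claim 3, both $w[\hat u]$ and $w[u]$ equal $Q^b$ at $x=0$. By Lemma \ref{riclemma}$(i)$, $\hat u$ is the Taylor series of $u$ at $x=0$ for every $t$. Thus \eqref{data} holds, and the left-hand side of the equation vanishes to infinite order at $x=0$. It is real analytic in $x\in\R$, so it vanishes identically.
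\hfill$\Box$

\subsection{Proof of $(b)$}
Fix $A$, $J$, and a bounded real $x$-interval, and let $t\in J$. Replace $f$ and $f^\sharp$ by their Taylor polynomials of degree $N$ in the time variable, centered at $t$ and evaluated at $t+z$, where $z\in\C$ and $|z|\le(2AN^{m-1})^{-1}$. By \eqref{fest}, this changes them by at most
$$C\sum_{l=1}^N2^{-l}(l!/N^l)^{m-1}\le C/N.$$
For $N$ larger than some $N_0$, the right-hand side of \eqref{udef} therefore remains bounded and holomorphic, for such $z$ and for $x$ in a complex neighborhood of the interval. Its $N$th derivative at $z=0$ is $\partial_t^Nu(x,t)$. Cauchy's inequalities give
$$|\partial_x^j\partial_t^Nu|\le CN!\,(2AN^{m-1})^N\le C(2e^{m-1}A)^NN!^m,\qquad j<m.$$
The derivatives with $N\le N_0$ are bounded by the chain rule. Hence the maps in $(b)$ take bounded subsets of $\gamma^m(\Omega)^m$ to bounded subsets.

If a sequence of data converges in $\gamma^m(\Omega)^m$, then each $Q_n$ converges locally uniformly. By \eqref{Qest2} so does $f$, and hence so do the functions $\partial_x^ju$. A bounded sequence in $\gamma^m$ which converges locally uniformly converges in $\gamma^m$. Indeed, each derivative converges by interpolation, and the bound with $A/2$ in place of $A$ controls the high derivatives. This proves continuity. The group property follows from uniqueness and translation invariance.
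\hfill$\Box$

\subsection{Proof of $(c)$}
Replacing $f(x)$ by $f(-x)$ in \eqref{udef} replaces $u(x)$ by $u(-x)$, and it does not change the numbers $|Q_n|$. It is therefore enough to consider $0<x\le X$. The function $f$ may grow faster than any exponential, but the following variational bound does not depend on its size.

\claim{5} Let $h\in L^2(0,x)$, $\rho=f-Kh$, and $\mathcal E=\|\rho\|^2+\|h\|^2$. Then
$$\int_0^x|u|^2dy\le\mathcal E,\qquad|u(x)|\le|\rho(x)|+2\mathcal E.$$

\claimproof{5} We have $\|p\|^2+\|q\|^2=\langle f,p\rangle=\langle\rho,p\rangle+\langle h,q\rangle$. The first inequality follows from \eqref{mass} and the Cauchy--Schwarz inequality. Next, $p=\rho-K(q-h)$. Evaluating at $y=x$ and using \eqref{Rpq}, we get
$$u(x)=\rho(x)-\langle q-h,\RR f\rangle=\rho(x)-\langle q-h,\RR p\rangle-\langle\rho-p,\RR q\rangle,$$
which gives the second inequality.
\claimend

By \eqref{Qest}, $|Q_n|\le(C_1n^{\sigma/m})^n$ on $J$ for some $C_1\ge1$. Let $N$ be the smallest integer with $N^{1-\sigma/m}\ge2e^3C_1X$, and let $R=C_1N^{\sigma/m}$. Then $|Q_n|\le R^n$ for $n\le N$. If $f_N$ denotes the sum of the first $N$ terms in \eqref{fdef}, then $n!\ge(n/e)^n$ yields
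\begin{equation}\label{tail}
\sup_{[0,X]}|f-f_N|\le\sum_{n>N}ne^{-2n}\le Ce^{-N}.
\end{equation}

Write $\mathcal Lh(k)=\int_0^\infty h(y)e^{2iky}dy$, so that $\mathcal Lf_N=-\sum_{n\le N}Q_nk^{-n}$ for $\im k>0$. We choose $h$ so as to cancel the pole at $k=0$. Let
$$\alpha_j(k)=\Big(\frac k{k+2iR}\Big)^j.$$
On the real line, $|\alpha_j|\le1$ and $|1-\alpha_j|\le\min(2,2jR/|k|)$, so $\|1-\alpha_j\|_{L^2(\R)}^2\le16jR$. Define $h\in L^2(0,\infty)$ by $\mathcal Lh=1-\alpha_N$. Then $\|h\|^2\le CNR$, and $\rho_N=f_N-f_N*h$ satisfies
$$-\mathcal L\rho_N=\frac{Q_1}{k+2iR}+\frac{Q_1(\alpha_{N-1}-1)}{k+2iR}+\sum_{n=2}^N\frac{Q_n\alpha_{N-n}}{(k+2iR)^n}.$$
The right-hand side is $O(R/|k+2iR|)$ on $\R$, so $\|\rho_N\|^2\le CR$. Its first term is the transform of a function bounded by $2R$. The remaining terms have total $L^1(\R)$-norm at most $CR\sqrt N$. Hence $\sup|\rho_N|\le CR\sqrt N$.

Since $X\le N$, \eqref{tail} shows that $|\rho-\rho_N|\le Ce^{-N}(1+\sqrt X\|h\|)\le Ce^{-N/2}$ on $[0,X]$. Claim 5 now bounds both $|u(x)|$ and $\int_0^x|u|^2dy$ by $CNR\le CX^{(m+\sigma)/(m-\sigma)}$.
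\hfill$\Box$

\section{Proof of Theorem \ref{tychth}}\label{sec4}

\subsection{Proof of $(a)$}
Let $u$ and $\tilde u$ be the two solutions. A tilde marks objects associated with $\tilde u$. Choose $C_0>0$ such that both solutions satisfy
\begin{equation}\label{C0}
\int_{-X}^X|u(x,t)|^2dx\le C_0X^{1+\frac2{m-1}},\qquad X\ge1,\quad 0\le t\le T.
\end{equation}
It is enough to prove that $u=\tilde u$ for $t\le\min(\tau,T)$, where $\tau>0$ depends only on $C_0$, since the argument can then be repeated. We may assume that $\tau\le T$.

Let $\psi_y(t,k)$ be the solution of the $t$-part at $x=y$ with $\psi_y(0,k)=I$. The compatibility of \eqref{lax} gives the global relation
\begin{equation}\label{GR}
\Phi(y,t,k)\,\psi_0(t,k)=\psi_y(t,k)\,\Phi(y,0,k).
\end{equation}
For fixed $t\in(0,\tau]$, we will show that the entire function
$$G(k)=\tilde\psi_0(t,k)\,\psi_0(t,k)^{-1}$$
equals $I$. We write $\eta=\im k$. Every vector solution of the $x$-part satisfies
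\begin{equation}\label{harnack}
\partial_x|\Psi|^2=2\eta(|\Psi_1|^2-|\Psi_2|^2).
\end{equation}
Hence the transfer matrix across an interval of length $d$ has norm at most $e^{|\eta|d}$, whatever the size of $u$.

\claim{6} With $\theta=2^{m-1}k^mt$,
$$\psi_0(t,k)=e^{-i\theta\sigma_3}+O\big(|k|^{-1}e^{|\im\theta|}\big),\qquad k\to\infty,\quad k\in\C.$$

\claimproof{6} Let $v=\sum_{n\le m}Q_nk^{-n}$ be formed from the boundary values of $u$. It satisfies \eqref{tric} up to $O(k^{-1})$. By Lemma \ref{riclemma}$(ii)$ and \eqref{wrec}, $Q_1=g_0/(2i)$ and $Q_2=g_1/4$. Substitution shows that $V^b_{22}+V^b_{21}v=O(k^{-1})$ for both equations. It follows that
$$S=\begin{pmatrix}1&v(k)\\-\overline{v(\bar k)}&1\end{pmatrix}\quad\text{satisfies}\quad\T S-S_t=-i2^{m-1}k^mS\sigma_3+O(k^{-1})$$
at $x=0$. The second column of this relation is what we have just checked, and the first follows by conjugation. Since $S=I+O(k^{-1})$, the claim follows from Gronwall's inequality applied to $S^{-1}\psi_0$.
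\claimend

Let $\varepsilon=1/64$, and define $\delta>0$ by $64C_0\delta^{2/(m-1)}=\varepsilon^2$. For a large parameter $r$, we work in the disk $|k|\le2r$ and put $X=\delta r^{m-1}$.

\claim{7} There are points $y_+\in[X/2,X]$ and $y_-\in[-X,-X/2]$ such that
$$\|\psi_{y_\pm}(t,k)\|+\|\tilde\psi_{y_\pm}(t,k)\|\le C_2e^{C_2\tau r^m},\qquad|k|\le2r,$$
where $C_2$ is an absolute constant.

\claimproof{7} Let $\Psi$ be a vector solution of \eqref{lax}. Then
$$\partial_t|\Psi|^2=\Psi^*\big(\T(k)-\T(\bar k)\big)\Psi,$$
and the terms of $\T$ which are independent of $k$ cancel. What remains is $O(r^{m-2}(r^2+|u|^2)|\Psi|^2)$, apart from a term $-4\eta\Psi^*\sigma_3U_x\Psi$ when $m=3$. By the $x$-part,
$$\Psi^*\sigma_3U_x\Psi=\partial_x(\Psi^*\sigma_3U\Psi)+O\big((r|u|+|u|^2)|\Psi|^2\big).$$
Fix a smooth $\vartheta\ge0$ with support in $[-1,1]$ and integral $1$, and let $\mathcal N=r\int\vartheta(r(x-y))|\Psi|^2dx$. By \eqref{harnack}, $|\Psi|^2$ is comparable to $\mathcal N$ on $|x-y|\le1/r$, with absolute constants. An integration by parts therefore gives
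$$\mathcal N_t\le Cr^{m-2}\Big(r^2+r\int_{|x-y|\le1/r}|u|^2dx\Big)\mathcal N.$$
By \eqref{C0} on $[-2X,2X]$, the mean value over $y\in[X/2,X]$ of
$$\int_0^\tau r\int_{|x-y|\le1/r}(|u|^2+|\tilde u|^2)\,dx\,dt'$$
is at most $64C_0X^{2/(m-1)}\tau\le\tau r^2$. We choose $y_+$ so that this quantity does not exceed its mean, and apply Gronwall's inequality. The point $y_-$ is chosen in the same way.
\claimend

For $t'\in\{0,t\}$ define
$$Q_+=-\frac{\Phi_{12}}{\Phi_{11}}(y_+,t',k),\qquad Q_-=-\frac{\Phi_{21}}{\Phi_{22}}(y_-,t',k),\qquad P(t')=\begin{pmatrix}1&Q_+\\Q_-&1\end{pmatrix}.$$
The initial data agree, so $\tilde P(0)=P(0)$. The functions $Q_\pm$ may have many poles, so we estimate them outside an exceptional set.

\claim{8} For large $r$ there is a set $\mathcal B_r$ of area at most $6\varepsilon r^2$ with the following property. For $|k|\le2r$, $\eta\ge0$, $k\notin\mathcal B_r$, and $t'\in\{0,t\}$,
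$$P(t')=I+O(r^{-1}),\qquad|\Phi_{11}(y_+,t',k)|\ge e^{\varepsilon\delta r^m/3},\qquad|\Phi_{22}(y_-,t',k)|\ge e^{\varepsilon\delta r^m/3},$$
uniformly in $k$. The same estimates hold for $\tilde u$.

\claimproof{8} By \eqref{harnack}, $|a|\le1$ in the upper half-plane. The Volterra equation
$$a(x)=1-\int_0^x\int_0^{x'}u(x')\overline{u(x'')}e^{2ik(x'-x'')}a(x'')\,dx''dx'$$
shows that $a(x,t',i\kappa)=1-\frac1{2\kappa}\int_0^x|u|^2dy+o(\kappa^{-1})$ as $\kappa\to\infty$. The nonnegative superharmonic function $-\log|a|$ dominates the Poisson integral of its values on the line $\im k=\eta>0$. We evaluate this inequality at $i\kappa$, multiply by $\kappa$, and let $\kappa\to\infty$. The result is
\begin{equation}\label{trace}
\int_\R-\log|a(x,t',\xi+i\eta)|\,d\xi\le\frac\pi2\int_0^x|u(y,t')|^2dy.
\end{equation}

Consider the points $x_j=2^{-j}y_+$, $j\ge0$, which are at least $1$. By \eqref{trace}, \eqref{C0}, and Chebyshev's inequality,
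\begin{equation}\label{good}
|a(x_j,t',\xi+i\eta)|\ge e^{-\eta x_j/3}\quad\text{for all }j,
\end{equation}
except for $\xi$ in a set of length at most
$$\frac{5C_0}\eta\sum_jx_j^{2/(m-1)}\le\frac{10C_0X^{2/(m-1)}}\eta\le\frac{\varepsilon^2r^2}{6\eta}.$$
Suppose that $\eta\ge\varepsilon r$ and that \eqref{good} holds. Then $|\Phi_{11}(y_+)|\ge e^{2\eta y_+/3}\ge e^{\varepsilon\delta r^m/3}$. Moreover, for $x=x_j$ with $j\ge1$,
$$\Big|\frac ba(2x)-\frac ba(x)\Big|=\frac{|(\Phi(2x)\Phi(x)^{-1})_{12}|}{|\Phi_{11}(2x)\Phi_{11}(x)|}\le\frac{e^{-2\eta x}}{|a(2x)a(x)|}\le e^{-\eta x}.$$
The smallest $x_j$ lies in $[1,2)$, and there $b/a=O(r^{-1})$ by Lemma \ref{riclemma}$(iii)$. Summing over $j$ gives $Q_+=O(r^{-1})$.

The estimates at $y_-$ follow by applying this argument to the potential $\overline{u(-x)}$, whose transfer matrix is $\Phi(-x)$ with the indices $1$ and $2$ interchanged. We have to treat three functions, $u(\cdot,0)$, $u(\cdot,t)$, and $\tilde u(\cdot,t)$, on two half-lines. On each line $\im k=\eta\ge\varepsilon r$ we thus exclude a set of length at most $\varepsilon r$. Together with the strip $0\le\eta<\varepsilon r$, the excluded part of the half-disk has area at most $6\varepsilon r^2$.
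\claimend

We now choose $\tau$ such that $(C_2+32)\tau\le\varepsilon\delta/3$. Let $k$ be as in Claim 8, and put $Z=P(t)^{-1}\psi_0(t,k)P(0)$. The global relation \eqref{GR} gives
\begin{align*}
Z_{12}&=\frac{(\psi_{y_+}(t,k))_{12}}{\det P(t)\,\Phi_{11}(y_+,t,k)\,\Phi_{11}(y_+,0,k)},\\
Z_{21}&=\frac{(\psi_{y_-}(t,k))_{21}}{\det P(t)\,\Phi_{22}(y_-,t,k)\,\Phi_{22}(y_-,0,k)}.
\end{align*}
Since $|\theta|\le32\tau r^m$, Claims 7 and 8 show that these entries are $o(e^{-|\im\theta|})$ as $r\to\infty$, uniformly in $k$. In particular, $Z_{11}Z_{22}=1+o(1)$. One diagonal entry of $e^{-i\theta\sigma_3}$ has modulus $e^{|\im\theta|}$. By Claim 6, the corresponding entry of $Z$ agrees with it up to a factor $1+o(1)$. The product relation then gives the same for the other diagonal entry. Thus $Z=(I+o(1))e^{-i\theta\sigma_3}$, and likewise for $\tilde Z$. Consequently,
\begin{equation}\label{GI}
G(k)=\tilde P(t)\tilde ZZ^{-1}P(t)^{-1}=I+o(1).
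\end{equation}

Since $G(\bar k)^*=G(k)^{-1}$ and $\det G=1$, we have $\|G(\bar k)\|=\|G(k)\|$. For all large $r$, the subharmonic function $\log^+(\|G\|/2)$ therefore vanishes in the disk $|k|\le2r$ outside a set of area at most $12\varepsilon r^2$. Let $M(r)$ be its maximum on $|k|\le r$. The mean value inequality on disks of radius $r$ gives
$$M(r)\le\frac{12\varepsilon}\pi M(2r)\le\frac1{16}M(2r).$$
But $M(r)=O(r^3)$ by Claim 6, so iteration shows that $M(r)=0$. Hence $G$ is constant, and $G=I$ by \eqref{GI}.

We have shown that $\psi_0=\tilde\psi_0$ for $0\le t\le\tau$. Thus $V$ and $\tilde V$ agree at $x=0$, which means that $u$ and $\tilde u$ have the same boundary values. Lemma \ref{uclemma} gives $u=\tilde u$ on $\R\times[0,\tau]$.
\hfill$\Box$

\subsection{Proof of $(b)$}
Choose $\sigma\in(1,m)$ with $(m+\sigma)/(m-\sigma)\le\beta$. Let $g_0\in G^\sigma(\R)$ be real, nonzero, and supported in $(0,T)$, and let the other $g_j$ be zero. The solution of Theorem \ref{mainth} vanishes for $t\notin\operatorname{supp}g_0$ by uniqueness. It satisfies the required bounds by Theorem \ref{mainth}$(c)$.
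\hfill$\Box$

\section{Examples}

\subsection{The soliton}
Let $m=2$, $g_0=e^{it}$, and $g_1=0$. Then $Q^b=e^{it}/(2ik)$ and $f=e^{it}$. The system \eqref{pq} has the solution
$$p=e^{it}\,\frac{\cosh(x-y)}{\cosh x},\qquad q=\frac{\sinh(x-y)}{\cosh x},$$
so \eqref{udef} returns the soliton $u=e^{it}\sech x$.

\subsection{Data of critical and supercritical order}
By Lemma \ref{uclemma}, the solution at time $t$ depends only on the data near $t$. This lets us assemble data from pieces of exact solutions and show that Theorem \ref{mainth} is sharp in the Gevrey scale.

\begin{proposition}\label{sharpprop}
$(a)$ There are data in $G^m(\R)$ for which no smooth solution exists on $[0,1]\times\Omega$, for any open interval $\Omega\ni0$.

$(b)$ There are data in $\bigcap_{\sigma>m}G^\sigma(\R)$ for which no smooth solution exists in any neighborhood of $(0,0)$.
\end{proposition}

\begin{proof}
For $m=2$ let $W=e^{it}\sech x$. For $m=3$ let $W$ be the mKdV breather with stationary envelope (see \cite{W1973,AM2013}),
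$$W=2\,\partial_x\arctan\frac{\sqrt3\,\sin(x-8t)}{\cosh(\sqrt3\,x)}.$$
In both cases $W$ solves the equation and $W(0,0)\ge1$. For large $|x|$ and $j\le2$, the function $\partial_x^jW$ is holomorphic and $O(e^{-|x|/2})$ in the strip $|\im t|\le|x|/16$.

Let $t_n=2^{-n}$ for $n\ge1$. Let $x_n=1$ in case $(a)$ and $x_n=1/n$ in case $(b)$. For large $\kappa_n$, consider the solution
$$u_n(x,t)=\kappa_nW\big(\kappa_n(x-x_n),\kappa_n^m(t-t_n)\big),$$
and denote its boundary values by $g^n$. Cauchy's inequalities and the bound $\kappa_n^l\le l!\,(8/x_n)^le^{\kappa_nx_n/8}$ give
$$|\partial_t^lg^n|\le C\kappa_n^3e^{-\kappa_nx_n/2}\,l!\Big(\frac{16\kappa_n^{m-1}}{x_n}\Big)^l\le C\kappa_n^3e^{-\kappa_nx_n/4}A_n^l\,l!^m,$$
where $A_n=2^{10}x_n^{-m}$. Choose real cutoff functions $\chi_n\in\gamma^m(\R)$, with disjoint supports in $(0,\frac34)$, such that $\chi_n=1$ near $t_n$. By the Leibniz rule, $|\chi_ng^n|_{m,2A_n,[0,1]}\to0$ as $\kappa_n\to\infty$, for each fixed $n$. We may therefore choose $\kappa_n\ge n$ so that
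$$|\chi_ng^n|_{m,2^{11},[0,1]}\le2^{-n}\ \text{ in case }(a),\qquad|\chi_ng^n|_{m+\frac1n,1,[0,1]}\le2^{-n}\ \text{ in case }(b).$$
Then $g=\sum_n\chi_ng^n$ belongs to the stated class. By Lemma \ref{uclemma}, a smooth solution with these data would agree with $u_n$ for $t$ near $t_n$ when $n$ is large. Hence $|u(x_n,t_n)|\ge\kappa_n\to\infty$. This contradicts continuity at $(1,0)$ in case $(a)$, and at $(0,0)$ in case $(b)$.
\end{proof}

These data have compact support, so they can also be extended periodically. In particular, the regularity assumed in the conjecture of \cite{DS2022} cannot be relaxed to $C^\infty$.

\end{document}
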